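\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prob}[thm]{Problem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cW}{\mathcal W}
\newcommand{\mn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}

\begin{document}

\title[Absolute continuity for rough periodic media]{Absolute continuity for the periodic acoustic and Maxwell operators with rough scalar coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the acoustic and Maxwell operators of an isotropic periodic medium in $\R^3$. We prove that their spectra are absolutely continuous when the coefficients are bounded above and below and lie in the scale invariant space $W^{3/4,4}$. This covers all Lipschitz coefficients and all H\"older coefficients of order greater than $3/4$. In particular, the anisotropic counterexamples of Filonov and Demchenko, which are H\"older continuous of every order less than one, have no isotropic counterparts of the same regularity.
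\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma\subset\R^3$ be a lattice and let $\cA$ be the acoustic operator
\[
\cA u=\rho^{-1}\big(-\dv(\gamma\nabla u)+Vu\big).
\]
Here $\gamma,\rho,V$ are bounded real $\Gamma$-periodic functions, and $\gamma,\rho$ have a positive lower bound. The form $\int\gamma|\nabla u|^2+V|u|^2$ on $H^1(\R^3)$ defines $\cA$ as a selfadjoint operator in $L^2(\R^3,\rho\,dx)$.

Let $\T=\R^3/\Gamma$, let $\Gamma^*$ be the set of $n\in\R^3$ for which $e^{in\cdot x}$ is periodic, and let $\Omega^*$ be a fundamental cell of $\Gamma^*$. For $k\in\C^3$ we put $\nabla_k=\nabla+ik$, and we define $\dv_k$, $\curl_k$, $\Delta_k$ accordingly. The Floquet--Bloch transform gives
\[
\cA\cong\int_{\Omega^*}^{\oplus}\cA(\theta)\,d\theta,\qquad
\cA(k)=\rho^{-1}(-\dv_k\gamma\nabla_k+V),
\]
where $\cA(k)$ acts on $\T$ and has discrete spectrum. The spectrum of $\cA$ is therefore a union of bands, and it is absolutely continuous unless one of the bands degenerates to an eigenvalue.

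\subsection{Absolute continuity for the acoustic operator}

Thomas \cite{Th} excluded degenerate bands when $\gamma=\rho=1$. His theorem has been extended to magnetic potentials by Sobolev \cite{So}, to $V\in L^{3/2}(\T)$ by Shen \cite{Sh}, and to further singular potentials in \cite{SS,Da}.

Variable coefficients in the principal part are harder to treat. When $\gamma$ is replaced by a sufficiently regular positive definite matrix, absolute continuity is a well known conjecture; see the surveys \cite{BS,Ku}. It has been proved in the plane \cite{Mo98} and under a reflection symmetry \cite{Fr}. Some regularity is needed: Filonov \cite{Fi} constructed a periodic matrix, of class $C^\alpha$ for every $\alpha<1$, for which the operator has an eigenvalue. Thus Lipschitz continuity is the natural borderline for the conjecture.

For scalar $\gamma$, the substitution $v=\gamma^{1/2}u$ leads to a Schr\"odinger equation with the potential $\gamma^{-1/2}\Delta\gamma^{1/2}$. In this way one obtains absolute continuity under assumptions on the second derivatives of $\gamma$, for instance for $\gamma\in W^{2,3/2}$; see \cite{BS,Sh,SZ}. If $\gamma$ is only Lipschitz, this potential is in general not a measure, and if $\gamma$ is only H\"older continuous the substitution does not preserve $H^1$. To our knowledge, both of the following questions have been open.

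\begin{prob}\label{prob}
Is the spectrum of $\cA$ absolutely continuous for every scalar Lipschitz $\gamma$? Can the coefficient in Filonov's example be taken scalar?
\end{prob}

Let $\cW$ be the class of positive functions $\gamma$ on $\T$ such that $\gamma,1/\gamma\in L^\infty(\T)$ and
\begin{equation}\label{class}
\int_\T\int_\T\frac{|\gamma(x)-\gamma(y)|^4}{\operatorname{dist}(x,y)^6}\,dx\,dy<\infty.
\end{equation}
Condition \eqref{class} says that $\gamma$ belongs to $W^{3/4,4}=B^{3/4}_{4,4}$. Our first theorem is the following.

\begin{thm}\label{thm:A}
If $\gamma\in\cW$, the spectrum of $\cA$ is purely absolutely continuous.
\end{thm}

The space $W^{3/4,4}(\T)$ contains $C^\alpha(\T)$ for $\alpha>3/4$. By Sobolev embedding it also contains $W^{1,3}$, $H^{3/2}$ and $W^{2,3/2}$. So the first question in Problem \ref{prob} has a positive answer and the second a negative one.

\begin{cor}\label{cor:A}
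The spectrum of $\cA$ is purely absolutely continuous if $\gamma\in W^{1,3}(\T)$, or if $\gamma\in C^\alpha(\T)$ for some $\alpha>3/4$.
\end{cor}

\subsection{Absolute continuity for the Maxwell operator}

Let $\varepsilon,\mu$ be periodic functions with positive upper and lower bounds. The Maxwell operator
\[
\cM(E,H)=\big(i\varepsilon^{-1}\curl H,\ -i\mu^{-1}\curl E\big)
\]
is selfadjoint, on its maximal domain, in the space
\[
\mathcal J=\big\{(E,H)\in L^2(\R^3,\varepsilon\,dx)^3\oplus L^2(\R^3,\mu\,dx)^3:\ \dv(\varepsilon E)=\dv(\mu H)=0\big\}.
\]
It describes light in a photonic crystal. Morame \cite{Mo00} proved absolute continuity for smooth scalar $\varepsilon,\mu$ by passing to a Schr\"odinger system; see also \cite{Su}. The potential of that system again contains second derivatives of the coefficients. For matrix coefficients which are H\"older continuous of every order less than one, Demchenko \cite{De} gave a counterexample.

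\begin{thm}\label{thm:M}
If $\varepsilon,\mu\in\cW$, the spectrum of $\cM$ is purely absolutely continuous. In particular, this holds if $\varepsilon,\mu\in C^\alpha(\T)$ for some $\alpha>3/4$.
\end{thm}

Our results concern three dimensions only, and \eqref{class} does not allow jumps across surfaces. We do not know the smallest H\"older exponent for which the two theorems hold. In Section \ref{sec:lower} we show that the smallness on which our proof rests can fail for every exponent below $3/4$.

\subsubsection*{\bf Our approach}
Following Thomas, we look for one complex quasimomentum $k$ at which the equation on $\T$ has no nonzero solution. We take $|\operatorname{Im}k|\sim R$ and apply the substitution above only to the frequencies of $\log\gamma$ below $R$. The remaining terms are estimated in spaces weighted by the symbol of $\Delta_k$. Such spaces, and the idea of averaging over the complex parameter, were introduced for the Calder\'on problem by Haberman and Tataru \cite{HT}. Haberman \cite{Ha} averaged over rotations to reach $W^{1,3}$ in that problem.

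On the torus the symbol cannot be smoothed by a spatial cutoff, and a generic $k$ produces small divisors. We average over all six real coordinates of $k$. The expected number of pairs of resonant frequencies is then the volume of a simple set in $\C^3$. This gives a Hilbert--Schmidt bound, which we combine with the trivial $L^\infty$ bound by a level set decomposition of the kind used by Cwikel \cite{Cw}. For the Maxwell operator we also use the classical reduction to a system without first order terms \cite{OS,Mo00}, applied to the smoothed coefficients.

\subsubsection*{\bf Notation}
\begin{itemize}
\item The measure on $\T$ has total mass one, and $\widehat u(n)$, $n\in\Gamma^*$, are the Fourier coefficients of $u$.
\item For $z,w\in\C^3$, $z\cdot w=\sum z_aw_a$ is bilinear, while $|z|$ is the Hermitian norm.
\item $R=2^J$, where $J$ is a large integer.
\item Constants in $\lesssim$, $\sim$ and $O(\cdot)$ may depend on the lattice, the coefficients and the spectral parameter, but never on $R$ or $k$.
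\item A function is identified with the operator of multiplication by it. Statements about vector or matrix valued multipliers refer to their entries.
\end{itemize}

\section{Absolute continuity for the acoustic operator: \\ Proof of Theorem \ref{thm:A}}\label{sec:A}

Since the Maxwell operator has two coefficients, we fix two functions $\gamma,\gamma'\in\cW$ throughout this section. A prime marks the objects associated with $\gamma'$. For Theorem \ref{thm:A} one may take $\gamma'=\gamma$.

\subsection{Reduction to a complex quasimomentum}

We use Thomas's criterion in the following standard form. See \cite{Th,BS,Ku}, and \cite{FS} for the first assertion.

\begin{lem}\label{lem:thomas}
Let $L(k)$, $k\in\C^3$, be a holomorphic family of type $(A)$ or $(B)$ in the sense of Kato, with compact resolvent, which is selfadjoint for real $k$. Then $L=\int^\oplus_{\Omega^*}L(\theta)\,d\theta$ has no singular continuous spectrum. If $\lambda$ is an eigenvalue of $L$, it is an eigenvalue of $L(k)$ for every $k\in\C^3$.
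\end{lem}

The family $\cA(k)$ is of type $(B)$ with form domain $H^1(\T)$. Hence Theorem \ref{thm:A} follows if, for each $W\in L^\infty(\T)$, we find $k$ such that
\begin{equation}\label{eq:ac}
\dv_k(\gamma\nabla_ku)=Wu,\qquad u\in H^1(\T),
\end{equation}
has only the zero solution. Indeed, we may then take $W=V-\lambda\rho$.

We choose $k$ from the set
\[
\cK_R=\{\theta+i\eta:\ \theta\in\Omega^*,\ R\le|\eta|\le2R\},
\]
which we equip with normalized Lebesgue measure $\PP$. For $k\in\cK_R$ and $n\in\Gamma^*$, put
\[
z_n=n+k,\qquad \omega_n=\frac{|z_n\cdot z_n|}{|z_n|^2}\in[0,1].
\]
Let $\Lambda$ be the Fourier multiplier with symbol $|z_n|$, so that $\Lambda\ge R$. For almost every $k$ all the $\omega_n$ are positive, and then
\[
\|u\|_X^2=\sum_n\omega_n|\widehat u(n)|^2,\qquad
\|u\|_{X^*}^2=\sum_n\omega_n^{-1}|\widehat u(n)|^2
\]
are norms on $L^2(\T)$, because $\omega_n\to1$ as $|n|\to\infty$.

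Let $K\ge4$ be a constant, which will be fixed in Lemma \ref{lem:apriori}. Let $\Pi_0$ be the projection onto the frequencies in
\[
I_0=\{n:\ |n+\theta|>KR\}.
\]
Note that $\omega_n\ge1/2$ on $I_0$. For $g\in L^\infty(\T)$ we set
\[
\mn g_k=\|g\|_{X\to X^*},\qquad [g]_k=\|g-\Pi_0g\Pi_0\|_{X\to X^*}.
\]
Then
\begin{equation}\label{full}
\mn g_k\le[g]_k+2\|g\|_\infty.
\end{equation}
We call a measure $\nu$ on $\T$, possibly depending on $R$, \emph{admissible} if its total variation is $O(1)$ and $|\widehat\nu(N)|\lesssim|N|/R$ for all $N\in\Gamma^*$. The following estimate is the main step.

\begin{thm}\label{thm:key}
For large $R$ there is a set $\cG_R\subset\cK_R$ with $\PP(\cG_R)\ge1/2$, on which all $\omega_n$ are positive, such that
\begin{align}
\int_{\cG_R}[g]_k\,d\PP(k)&\lesssim J^{1/2}R^{3/2}\|g\|_2,\label{key2}\\
\int_{\cG_R}[\nu*g]_k\,d\PP(k)&\lesssim J^{1/4}R^{3/4}\|g\|_4\label{key4}
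\end{align}
for every $g\in L^\infty(\T)$ and every admissible $\nu$. The constants may depend on $K$.
\end{thm}

We first deduce Theorem \ref{thm:A}. Theorem \ref{thm:key} is proved in Section \ref{sec:key}.

\subsection{Decomposition of the coefficient}

Fix a real radial $\chi\in C_c^\infty(\R^3)$ which equals $1$ for $|\xi|\le1/4$ and vanishes for $|\xi|\ge1/2$. Let $S_l$ be the Fourier multiplier on $\T$ with symbol $\chi(2^{-l}N)$. We define
\[
\phi=\tfrac12S_J\log\gamma,\qquad A=\nabla\phi,\qquad r=(1-S_J)\log\gamma,\qquad b=e^r-1,
\]
so that
\[
\gamma=e^{2\phi}(1+b).
\]
These functions are real. They depend on $R$ but not on $k$. The operators $S_l$ are uniformly bounded on $L^\infty$, so there is $\kappa\in(0,1)$, independent of $R$, such that
\begin{equation}\label{kappa}
\kappa\le1+b,\ 1+b'\le\kappa^{-1},\qquad |\phi|+|\phi'|+|r|+|r'|\lesssim1.
\end{equation}

Let $D_0=S_0$ and $D_l=S_l-S_{l-1}$ for $l\ge1$. The functions $\log\gamma$ and $\log\gamma'$ also satisfy \eqref{class}. By the Littlewood--Paley description of $B^{3/4}_{4,4}$, the sequence
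\[
a_l=2^{3l/4}\big(\|D_l\log\gamma\|_4+\|D_l\log\gamma'\|_4\big)
\]
lies in $\ell^4$. By Young's inequality, so does
\[
c_J=2^{-J/8}+\sum_{l\ge0}2^{-|l-J|/4}a_l.
\]
Since $\sum 1/J=\infty$, there is a sequence of integers $J\to\infty$ along which
\begin{equation}\label{gap}
J^{1/4}c_J\to0.
\end{equation}
In Sections \ref{sec:A} and \ref{sec:M}, all limits are taken along this sequence.

Summing the dyadic pieces and using Bernstein's inequality, we get
\begin{align}
\|r\|_4+R^{-1}\|A\|_4+R^{-2}\|\nabla^2\phi\|_4&\lesssim R^{-3/4}c_J,\label{L4}\\
R^{-1}\|A\|_\infty+R^{-2}\|\nabla^2\phi\|_\infty&\lesssim c_J.\label{Linf}
\end{align}
The same bounds hold for the primed functions. By \eqref{kappa} we also have $|b|\lesssim|r|$ and $|b-r|\lesssim r^2$.

We say that a family $g=g_R$ of bounded functions is \emph{negligible} if
\[
\int_{\cG_R}\mn{g}_k\,d\PP(k)\to0.
\]

\begin{lem}\label{lem:negl}
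\begin{enumerate}
\item[(i)] If $\|g\|_\infty\to0$ and $\|g\|_2\lesssim R^{-7/4}$, then $g$ is negligible.
\item[(ii)] The families
\[
R^{-2}\nabla^2\phi,\quad R^{-2}b\nabla^2\phi,\quad R^{-2}A\otimes A,\quad R^{-2}bA\otimes A,\quad R^{-1}bA
\]
and their primed versions are negligible.
\item[(iii)] $\int_{\cG_R}([b]_k+[b']_k)\,d\PP(k)\to0$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{full}, \eqref{key2} and \eqref{gap}, a family is negligible if $\|g\|_\infty\to0$ and $\|g\|_2\lesssim R^{-3/2}c_J^2$. This gives (i), since $c_J^2\ge R^{-1/4}$. By \eqref{L4}, \eqref{Linf} and H\"older's inequality, it also covers the last four families in (ii).

For the first family we write $R^{-2}\partial_aA=\nu*(R^{-1}A)$, where
\[
\widehat\nu(N)=iR^{-1}N_a\,\chi(N/2R).
\]
This measure is admissible by Poisson summation. So \eqref{key4} and \eqref{L4} bound the integral of $[R^{-2}\partial_aA]_k$ by $O(J^{1/4}c_J)$, and \eqref{Linf} controls the supremum norm.

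Finally, $r=\nu*r$ for the admissible measure with $\widehat\nu(N)=1-\chi(2N/R)$. Applying \eqref{key4} to $r$ and \eqref{key2} to $b-r$, we obtain
\[
\int_{\cG_R}[b]_k\,d\PP(k)\lesssim J^{1/4}c_J+J^{1/2}c_J^2\to0.
\]
The same argument applies to $b'$.
\end{proof}

Recall that $\PP(\cG_R)\ge1/2$. Thus, given any finite set $\mathcal F$ of negligible families, we can select $k=k_R\in\cG_R$ so that
\begin{equation}\label{choice}
[b]_k+[b']_k+\sum_{g\in\mathcal F}\mn g_k\to0.
\end{equation}

\subsection{Estimate for the principal part}

Functions in $\cW$ need not be continuous, so $\|b\|_\infty$ need not be small. For the frequencies in $I_0$ we use ellipticity instead.

\begin{lem}\label{lem:apriori}
There are constants $K\ge 4$ and $C$, depending only on $\kappa$, with the following property. If $k\in\cK_R$, all $\omega_n$ are positive and $[b]_k\le1/C$, then
\begin{equation}\label{apriori}
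\|U\|_X\le C\,\big\|\Lambda^{-2}\big(\Delta_kU+\nabla_k\dv_k(bU)\big)\big\|_{X^*},\qquad U\in L^2(\T)^3.
\end{equation}
The same holds with $b'$ in place of $b$.
\end{lem}

\begin{proof}
The operator $Q=\Delta_k^{-1}\nabla_k\dv_k$ has the matrix symbol $z_nz_n^\intercal/(z_n\cdot z_n)$, whose norm is $\omega_n^{-1}$. Hence $\|Q\|_{X^*\to X}\le1$. Put
\[
f=U+Q(bU),\qquad f_1=U+Q\Pi_0b\Pi_0U.
\]
The norm on the right of \eqref{apriori} equals $\|f\|_X$, and
\[
\|f_1\|_X\le\|f\|_X+[b]_k\|U\|_X.
\]
So it is enough to prove $\|U\|_X\le C_\kappa\|f_1\|_X$. Since $(1-\Pi_0)U=(1-\Pi_0)f_1$, we only have to bound $w=\Pi_0U$.

Let $Q_0$ be the orthogonal projection whose symbol is $\xi\xi^\intercal/|\xi|^2$, $\xi=n+\theta$, for $n\in I_0$, and zero otherwise. On $I_0$ we have $|\eta|\le2|\xi|/K$. Therefore $\|Q\Pi_0-Q_0\|_{L^2\to L^2}\le C_0/K$ with an absolute constant $C_0$. It follows that $f_2=w+Q_0(bw)$ satisfies
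\[
\|f_2\|_2\le\|\Pi_0f_1\|_2+C_0(\kappa K)^{-1}\|w\|_2.
\]
Now $Q_0((1+b)w)=Q_0f_2$ and $(1-Q_0)w=(1-Q_0)f_2$. Hence
\begin{align*}
\kappa\|w\|_2^2\le\langle(1+b)w,w\rangle
&=\langle Q_0f_2,w\rangle+\langle(1+b)w,(1-Q_0)f_2\rangle\\
&\le2\kappa^{-1}\|f_2\|_2\|w\|_2.
\end{align*}
With $K=\max(4,4C_0\kappa^{-3})$ this gives $\|w\|_2\le4\kappa^{-2}\|\Pi_0f_1\|_2$. Since $1/2\le\omega_n\le1$ on $I_0$, the lemma follows.
\end{proof}

The next proposition completes the deduction of Theorem \ref{thm:A}.

\begin{prop}\label{prop:ac}
Let $W\in L^\infty(\T)$. There is a finite set $\mathcal F$ of negligible families such that, whenever $k=k_R\in\cG_R$ satisfies \eqref{choice} and $R$ is large, \eqref{eq:ac} has only the zero solution. The same holds with $\gamma'$ in place of $\gamma$.
\end{prop}

\begin{proof}
Let $u$ solve \eqref{eq:ac}. As $\phi$ is smooth, $v=e^\phi u$ belongs to $H^1(\T)$, and
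\[
(\nabla_k+A)\cdot\big((1+b)(\nabla_k-A)v\big)=e^{-2\phi}Wv.
\]
Expanding the left side gives $\dv_k((1+b)\nabla_kv)=f$, where
\[
f=qv+\dv_k(bAv)-bA\cdot\nabla_kv,\qquad q=\Delta\phi+(1+b)|A|^2+e^{-2\phi}W.
\]
By Lemma \ref{lem:negl}, $R^{-2}q$ and the entries of $R^{-1}bA$ are negligible. Let $\mathcal F$ consist of these families.

Put $U=\nabla_kv$. Then $R\|v\|_X\le\|\Lambda v\|_X=\|U\|_X$. Using also $\Lambda\ge R$ and \eqref{choice}, we get
\[
\|\Lambda^{-1}f\|_{X^*}\lesssim\big(\mn{R^{-2}q}_k+\mn{R^{-1}bA}_k\big)\|U\|_X=o(1)\|U\|_X.
\]
On the other hand, $\Delta_kU+\nabla_k\dv_k(bU)=\nabla_kf$. So Lemma \ref{lem:apriori} yields
\[
\|U\|_X\le C\|\Lambda^{-2}\nabla_kf\|_{X^*}=C\|\Lambda^{-1}f\|_{X^*}\le o(1)\|U\|_X,
\]
where $o(1)$ does not depend on $u$. Thus $U=0$ for large $R$, and then $v=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:key}}\label{sec:key}

For $j\ge1$ we set
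\[
I_j=\{n\in\Gamma^*\setminus I_0:\ 2^{-j}<\omega_n\le2^{1-j}\},
\]
and we denote the corresponding projection by $\Pi_j$. These sets depend on $k$, and $\omega_n\sim2^{-j}$ on $I_j$ for every $j\ge0$.

\begin{lem}\label{lem:count}
For $j\ge j'\ge1$ and $N\in\Gamma^*\setminus\{0\}$ we have
\begin{align}
\int\#I_j\,d\PP&\lesssim R^34^{-j},\label{count1}\\
\int\#\{n\in I_j:\ n+N\in I_{j'}\}\,d\PP&\lesssim R^34^{-j-j'}R^2|N|^{-2}.\label{count2}
\end{align}
\end{lem}

\begin{proof}
The translates of $\Omega^*$ by $\Gamma^*$ tile $\R^3$. Hence, for every measurable $Z\subset\C^3$,
\begin{equation}\label{unfold}
\int\#\{n:\ z_n\in Z\}\,d\PP\lesssim R^{-3}|Z|.
\end{equation}
If $n\in I_j$, then $z_n$ lies in
\[
Z_j=\{z\in\C^3:\ R\le|z|\le(K+2)R,\ |z\cdot z|\le t_j\},\qquad t_j=2^{1-j}(K+2)^2R^2.
\]

Write $z=(\zeta_1,\zeta_2,\zeta_3)$. We claim that each slice of $Z_j$ with $\zeta_1$ fixed has four dimensional measure $O(t_j^2)$. This is trivial if $t_j\ge R^2/2$. Otherwise, points of $Z_j$ satisfy
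\[
|\zeta_1|^2\le|\zeta_2|^2+|\zeta_3|^2+R^2/2.
\]
Together with $|z|\ge R$, this forces $\max(|\zeta_2|,|\zeta_3|)\ge R/3$. By symmetry we may consider the part where $|\zeta_3|\ge R/3$. If we fix $\zeta_2$ too, then $\zeta_3^2$ lies in a disc of radius $t_j$. The map $\zeta_3\mapsto\zeta_3^2$ is two-to-one and has Jacobian $4|\zeta_3|^2\gtrsim R^2$. So $\zeta_3$ lies in a set of area $O(t_j^2R^{-2})$. Integration over $|\zeta_2|\lesssim R$ proves the claim.

Integrating in $\zeta_1$, we get $|Z_j|\lesssim R^64^{-j}$, and \eqref{count1} follows from \eqref{unfold}.

For \eqref{count2} we estimate the measure of $Z_j\cap(Z_{j'}-N)$. The sets $Z_j$ are invariant under real rotations, so we may suppose $N=(|N|,0,0)$. On the intersection we have
\[
\big|2|N|\zeta_1+|N|^2\big|=|(z+N)\cdot(z+N)-z\cdot z|\le2t_{j'}.
\]
Thus $\zeta_1$ lies in a disc of radius $t_{j'}/|N|$. By the claim, the intersection has measure
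\[
O(t_j^2t_{j'}^2|N|^{-2})=O(R^84^{-j-j'}|N|^{-2}).
\]
Now \eqref{count2} follows from \eqref{unfold}.
\end{proof}

Let $\cG_R$ be the set of $k\in\cK_R$ such that all $\omega_n$ are positive and $I_j=\emptyset$ for $j>2J$. By \eqref{count1}, its complement has measure $O(R^34^{-2J})=O(R^{-1})$. We write $\sum'$ for a sum over $0\le j,j'\le2J$ with $(j,j')\ne(0,0)$. For $k\in\cG_R$ we have
\[
[g]_k\lesssim\|T(g)\|_{L^2\to L^2},\qquad T(g)={\sum}'\,2^{(j+j')/2}\,\Pi_jg\Pi_{j'}.
\]

\begin{proof}[Proof of \eqref{key2}]
We group the matrix entries of $T(g)$ according to the larger of the two indices, which is at least $1$. This gives
\[
\|T(g)\|_{HS}^2={\sum}'\,2^{j+j'}\sum_{n\in I_j,\ n'\in I_{j'}}|\widehat g(n-n')|^2
\le2\|g\|_2^2\sum_{j=1}^{2J}4^j\,\#I_j.
\]
By \eqref{count1}, the integral of the right side is $O(JR^3\|g\|_2^2)$. The Cauchy--Schwarz inequality now gives \eqref{key2}.
\end{proof}

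\begin{proof}[Proof of \eqref{key4}]
Let $t>0$. For $m\ge0$ we split $g=g_m^-+g_m^+$, where $g_m^-$ equals $g$ on the set $\{2^{m/2}|g|\le t\}$ and vanishes elsewhere. Then $T(\nu*g)=T^-+T^+$ with
\[
T^\pm={\sum}'\,2^{(j+j')/2}\,\Pi_j(\nu*g^\pm_{j+j'})\Pi_{j'}.
\]

We begin with $T^-$. The functions $h_m=2^{m/2}|g_m^-|$ satisfy $\sum_mh_m\le4t$ pointwise, as one sees by summing a geometric series. So at each point the matrix $(h_{j+j'})_{j,j'}$ has norm at most $4t$ on $\ell^2$, by Schur's test. For $u,v\in L^2(\T)$ we obtain
\begin{align*}
|\langle T^-u,v\rangle|
&\le\iint\sum_{j,j'}h_{j+j'}(x-y)\,|\Pi_{j'}u(x)|\,|\Pi_jv(x)|\,dx\,d|\nu|(y)\\
&\lesssim t\int\Big(\sum_j|\Pi_ju|^2\Big)^{1/2}\Big(\sum_j|\Pi_jv|^2\Big)^{1/2}dx
\le t\|u\|_2\|v\|_2.
\end{align*}
Thus $\|T^-\|\lesssim t$ for every $k\in\cG_R$.

To estimate $T^+$, we note that
\begin{equation}\label{weighted}
|\widehat\nu(N)|^2\int\#\{(n,n')\in I_j\times I_{j'}:\ n-n'=N\}\,d\PP\lesssim R^34^{-j-j'}
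\end{equation}
for all $N$ and all $(j,j')\ne(0,0)$. For $N=0$ the left side vanishes. If one of the indices is zero, we use \eqref{count1} and $|\widehat\nu|\lesssim1$. In the remaining case we use \eqref{count2} and $|\widehat\nu(N)|\lesssim|N|/R$.

Each value of $m=j+j'$ occurs for at most $2J+1$ pairs. Hence \eqref{weighted} and Plancherel's theorem give
\[
\int_{\cG_R}\|T^+\|_{HS}^2\,d\PP\lesssim JR^3\sum_{m\ge0}2^{-m}\|g_m^+\|_2^2.
\]
If $g_m^+(x)\ne0$, then $2^{-m}<|g(x)|^2/t^2$. So the last sum is at most $2t^{-2}\|g\|_4^4$. Combining the bounds for $T^-$ and $T^+$, we find
\[
\int_{\cG_R}[\nu*g]_k\,d\PP\lesssim t+t^{-1}J^{1/2}R^{3/2}\|g\|_4^2.
\]
The choice $t=J^{1/4}R^{3/4}\|g\|_4$ gives \eqref{key4}.
\end{proof}

This proves Theorem \ref{thm:key}, and with it Theorem \ref{thm:A}.

\section{Absolute continuity for the Maxwell operator: \\ Proof of Theorem \ref{thm:M}}\label{sec:M}

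We apply the results of Section \ref{sec:A} with $\gamma=\varepsilon$ and $\gamma'=\mu$.

\subsection{Reductions}

To obtain fibers with compact resolvent, we use the usual elliptic extension of $\cM$. In the space $L^2\oplus L^2(\varepsilon\,dx)^3\oplus L^2(\mu\,dx)^3\oplus L^2$ we define
\[
\widetilde\cM
\begin{pmatrix}p\\E\\H\\p'\end{pmatrix}
=\begin{pmatrix}
i\dv(\varepsilon E)\\
i\nabla p+i\varepsilon^{-1}\curl H\\
i\nabla p'-i\mu^{-1}\curl E\\
i\dv(\mu H)
\end{pmatrix}.
\]
Its domain is $H^1\oplus\mathcal D_\varepsilon\oplus\mathcal D_\mu\oplus H^1$, where
\[
\mathcal D_\varepsilon=\{E\in L^2:\ \curl E\in L^2,\ \dv(\varepsilon E)\in L^2\}.
\]
In $L^2(\varepsilon\,dx)^3$, the orthogonal complement of $\{\dv(\varepsilon E)=0\}$ is the closure of $\nabla H^1$, and similarly for $\mu$. Consequently $\widetilde\cM$ is the orthogonal sum of $\cM$ and two operators of the form
$\big(\begin{smallmatrix}0&B^*\\B&0\end{smallmatrix}\big)$ with $B=i\nabla$.
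In particular it is selfadjoint, and it suffices to prove that its spectrum is purely absolutely continuous.

The fibers $\widetilde\cM(k)$ act on $\T$ and arise by replacing $\nabla$ with $\nabla_k$. The difference $\widetilde\cM(k)-\widetilde\cM(0)$ is bounded and linear in $k$, so the family is of type $(A)$.

The resolvents are compact because $\mathcal D_\varepsilon$ and $\mathcal D_\mu$ embed compactly in $L^2(\T)^3$. We recall the argument. Suppose $E_m\to0$ weakly in $\mathcal D_\varepsilon$, and write $E_m=\nabla a_m+F_m$ with $\dv F_m=0$ and $\int a_m=0$. Then $a_m$ and $F_m$ tend to zero weakly in $H^1(\T)$, hence strongly in $L^2(\T)$. Therefore
\[
\int\varepsilon|E_m|^2=-\int\dv(\varepsilon E_m)\,\overline{a_m}+\int\varepsilon E_m\cdot\overline{F_m}\to0.
\]

By Lemma \ref{lem:thomas}, it remains to find, for each $\lambda\in\R$, a point $k$ such that $\lambda$ is not an eigenvalue of $\widetilde\cM(k)$. Let $(p,E,H,p')$ belong to the kernel of $\widetilde\cM(k)-\lambda$. Applying $i\dv_k(\varepsilon\,\cdot)$ to the second equation and $i\dv_k(\mu\,\cdot)$ to the third, we obtain
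\begin{equation}\label{scalars}
\dv_k(\varepsilon\nabla_kp)=-\lambda^2p,\qquad \dv_k(\mu\nabla_kp')=-\lambda^2p'.
\end{equation}
These equations are covered by Proposition \ref{prop:ac}. Once $p=p'=0$, the system becomes
\begin{equation}\label{maxwell}
\curl_kE=i\lambda\mu H,\quad \curl_kH=-i\lambda\varepsilon E,\quad \dv_k(\varepsilon E)=\dv_k(\mu H)=0.
\end{equation}

\begin{prop}\label{prop:max}
Let $\lambda\in\R$. There is a finite set $\mathcal F$ of negligible families such that, whenever $k=k_R\in\cG_R$ satisfies \eqref{choice} and $R$ is large, \eqref{maxwell} has no nonzero solution $(E,H)\in L^2(\T)^6$.
\end{prop}

Theorem \ref{thm:M} follows from this proposition. Indeed, take the union of its set $\mathcal F$ with the two sets which Proposition \ref{prop:ac} provides for \eqref{scalars}, and choose $k$ as in \eqref{choice} for this union. For large $R$ the kernel of $\widetilde\cM(k)-\lambda$ is then trivial.

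\subsection{Proof of Proposition \ref{prop:max}}

We need the following identity, in which the first order terms cancel.

\begin{lem}\label{lem:identity}
Let $\phi$ be smooth and $A=\nabla\phi$. Every vector valued distribution $U$ satisfies
\[
(\nabla_k+A)\times\big((\nabla_k-A)\times U\big)-(\nabla_k-A)\big((\nabla_k+A)\cdot U\big)=-\Delta_kU+PU,
\]
where $P=(\Delta\phi+|A|^2)I-2\nabla^2\phi$.
\end{lem}

\begin{proof}
The identity is local, so conjugation by $e^{ik\cdot x}$ reduces it to the case $k=0$. The terms without $A$ give $-\Delta U$. The quadratic terms give
\[
-A\times(A\times U)+(A\cdot U)A=|A|^2U.
\]
The linear terms are
\[
-\curl(A\times U)+A\times\curl U-\nabla(A\cdot U)+A\dv U.
\]
Since $\curl A=0$, we have
\begin{align*}
\curl(A\times U)&=A\dv U-U\dv A+(U\cdot\nabla)A-(A\cdot\nabla)U,\\
\nabla(A\cdot U)&=(A\cdot\nabla)U+(U\cdot\nabla)A+A\times\curl U.
\end{align*}
Hence the linear terms add up to $U\dv A-2(U\cdot\nabla)A$.
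\end{proof}

Let $(E,H)\in L^2(\T)^6$ solve \eqref{maxwell}, and put
\[
U=e^\phi E,\qquad U'=e^{\phi'}H,\qquad \sigma=e^{\phi+\phi'}.
\]
In these variables the system reads
\begin{equation}\label{system}
\begin{aligned}
(\nabla_k-A)\times U&=i\lambda\sigma(1+b')U',&\quad(\nabla_k+A)\cdot\big((1+b)U\big)&=0,\\
(\nabla_k-A')\times U'&=-i\lambda\sigma(1+b)U,&(\nabla_k+A')\cdot\big((1+b')U'\big)&=0.
\end{aligned}
\end{equation}
The first line of \eqref{system} and Lemma \ref{lem:identity} give
\[
-\Delta_kU+PU=i\lambda(\nabla_k+A)\times\big(\sigma(1+b')U'\big)+(\nabla_k-A)\big((\nabla_k+A)\cdot(bU)\big).
\]
Since $\nabla\sigma=\sigma(A+A')$, the second line of \eqref{system} gives
\[
(\nabla_k+A)\times(\sigma U')=-i\lambda\sigma^2(1+b)U+2\nabla\sigma\times U'.
\]
We also have $A_a\dv_k(bU)=\dv_k(bA_aU)-b\nabla A_a\cdot U$ for $a=1,2,3$. Combining these formulas, we arrive at
\[
-\Delta_kU-\nabla_k\dv_k(bU)=F_1+F_2,
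\]
where
\begin{align*}
F_1&=\big(-P+b\nabla^2\phi-bA\otimes A\big)U+\nabla_k(bA\cdot U)-\big(\dv_k(bA_aU)\big)_{a=1}^3,\\
F_2&=\lambda^2\sigma^2(1+b)U+i\lambda\big(2\nabla\sigma+\sigma b'A\big)\times U'+i\lambda\curl_k(\sigma b'U').
\end{align*}

Each component of $F_1+F_2$ is a finite sum of terms of the form
\begin{equation}\label{terms}
R^2gw\qquad\text{or}\qquad R(\partial_a+ik_a)(gw),
\end{equation}
where $w$ is a component of $U$ or $U'$ and $g$ is negligible. For $F_1$ this is Lemma \ref{lem:negl}(ii). For $F_2$ the families are constant multiples of
\[
R^{-2}\sigma^2(1+b),\qquad R^{-2}\sigma(A+A'),\qquad R^{-2}\sigma b'A,\qquad R^{-1}\sigma b'.
\]
By \eqref{kappa}, \eqref{L4} and \eqref{Linf}, they are $O(R^{-1})$ in $L^\infty$ and $O(R^{-7/4})$ in $L^2$. So Lemma \ref{lem:negl}(i) applies to them.

Let $\mathcal F$ consist of all these families, together with those obtained by exchanging primed and unprimed functions. If $F$ is one of the terms \eqref{terms}, then $\Lambda\ge R$ implies
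\[
\|\Lambda^{-2}F\|_{X^*}\le\|gw\|_{X^*}\le\mn g_k\|w\|_X.
\]
Therefore Lemma \ref{lem:apriori} and \eqref{choice} give
\[
\|U\|_X\le o(1)\big(\|U\|_X+\|U'\|_X\big).
\]
The system \eqref{system} is unchanged if we exchange primed and unprimed quantities and replace $\lambda$ by $-\lambda$. So $U'$ obeys the same bound, and $U=U'=0$ for large $R$. \qed

\section{Lower bound for the multiplier norm}\label{sec:lower}

The proofs above depend on the smallness of $[r]_k$. We show that for H\"older exponents below $3/4$ this can fail at every quasimomentum. In particular, the power $R^{3/4}$ in \eqref{key4} cannot be lowered, even if $\|g\|_4$ is replaced by $\|g\|_\infty$. We use the formula
\[
\mn g_k=\sup\{|\langle gu,v\rangle|:\ \|u\|_X\le1,\ \|v\|_X\le1\},
\]
which makes sense for every $k\in\cK_R$.

\begin{prop}\label{prop:lower}
Let $0<\alpha<3/4$. There is a positive $\gamma\in C^\alpha(\T)$ such that $r=(1-S_J)\log\gamma$ satisfies
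\[
\mn r_k\gtrsim R^{3/4-\alpha}
\]
for all large $J$ and all $k\in\cK_R$.
\end{prop}

\begin{proof}
Let $L=R^{1/4}$. Fix a nonzero $\psi\in C_c^\infty(\R^3)$, $\psi\ge0$, with small support. We can place on $\T$ functions $\psi_l(x)=\psi(L(x-x_l))$, $1\le l\le\lceil L^3\rceil$, with disjoint supports. Take $\lceil L^3\rceil$ equally spaced points on a circle of radius $R$ centered at the origin, and let $N_l\in\Gamma^*$ be within distance $O(1)$ of the $l$-th point. We define
\[
g_R=\sum_l\psi_l(x)\cos(N_l\cdot x),\qquad \log\gamma=\sum_RR^{-\alpha}g_R,
\]
where $R$ runs over the large powers of $2$. Since $\|g_R\|_\infty\lesssim1$ and $\|\nabla g_R\|_\infty\lesssim R$, we have $\gamma\in C^\alpha(\T)$.

Let $k=\theta+i\eta\in\cK_R$, and consider the circle $\Sigma=\{\xi\in\eta^\perp:\ |\xi|=|\eta|\}$. For $\xi\in\Sigma$ the vector $z=\xi+i\eta$ satisfies $z\cdot z=0$ and $|z|\le\sqrt2\,|z_n|$. Writing $z_n\cdot z_n=(z_n-z)\cdot(z_n+z)$, we see that
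\begin{equation}\label{dist}
\omega_n\lesssim R^{-1}\operatorname{dist}(n+\theta,\Sigma).
\end{equation}

The circle which defines the $N_l$ meets $\eta^\perp$, and the points on it have spacing $O(R/L^3)=O(L)$. Hence some $N_l$ is within $O(L)$ of $\eta^\perp$. Its projection to $\eta^\perp$ has length at most $2|\eta|$, so it is a chord of $\Sigma$. Consequently there is $n_0\in\Gamma^*$ such that $n_0+\theta$ and $n_0+N_l+\theta$ are both within $O(L)$ of $\Sigma$. Set
\[
u=\psi_le^{in_0\cdot x},\qquad v=\psi_le^{i(n_0+N_l)\cdot x}.
\]
By \eqref{dist},
\[
\|u\|_X^2+\|v\|_X^2\lesssim R^{-1}\sum_N(L+|N|)\,|\widehat{\psi_l}(N)|^2\lesssim R^{-1}L^{-2}.
\]

Consider the shell $0.9R\le|N|\le1.1R$, on which the symbol of $S_J$ vanishes. Because $\widehat\psi$ decays rapidly, the Fourier coefficients of $u\bar v$ and of $g_R$ outside this shell have $\ell^1$ norm $O(R^{-10})$. For $R'\ne R$, those of $g_{R'}$ inside the shell have $\ell^1$ norm $O(\max(R,R')^{-10})$. It follows that
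\[
\langle ru,v\rangle=R^{-\alpha}\int g_R\,\psi_l^2e^{-iN_l\cdot x}\,dx+O(R^{-9})
=\tfrac12R^{-\alpha}\int\psi_l^3\,dx+O(R^{-9}).
\]
The last integral is $\sim L^{-3}$. Therefore $\mn r_k\gtrsim R^{1-\alpha}L^{-1}=R^{3/4-\alpha}$.
\end{proof}

\end{document}
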